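# An improved bound for the weak graph complement conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph $G$ on $n$ vertices satisfies
$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)<\frac{4+\sqrt6}{5}\,n+1<1.29\,n+1 .$$
The same bound follows for minimum rank and minimum positive semidefinite rank. Barioli, Fallat, Gupta and Li obtained the coefficient $1+1/\sqrt2$. They also obtained $\sqrt2$ assuming the $\delta$-conjecture, which Hall has since proved. Our main new ingredient is an edge bound for graphs that violate the graph complement conjecture by a given amount. For triangle-free graphs we obtain the coefficient $7/6$.

## 1. Introduction

Graphs are finite and simple, and $G^c$ is the complement of $G$. Let $\mathcal S(G)$ be the set of real symmetric matrices whose nonzero off-diagonal entries are exactly at the edges of $G$. The minimum rank over $\mathcal S(G)$ is $\operatorname{mr}(G)$, and the minimum over its positive semidefinite members is $\operatorname{mr}_+(G)$.

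A symmetric matrix $A$ has the *Strong Arnold Property* (SAP) if $X=0$ is the only symmetric matrix with $AX=0$, $A\circ X=0$ and $I\circ X=0$. The parameter $\nu(G)$ is the largest nullity of a positive semidefinite matrix in $\mathcal S(G)$ with the SAP. For a graph on $n\ge1$ vertices put $\operatorname{mr}_\nu(G)=n-\nu(G)$. Then $1\le \nu(G)\le n$ and
$$\operatorname{mr}(G)\le\operatorname{mr}_+(G)\le\operatorname{mr}_\nu(G).$$
We write $\delta(G)$ for the minimum degree. The largest minimum degree of a subgraph is the degeneracy $l(G)$, and the largest minimum degree of a minor is $\lceil\delta\rceil(G)$.

The *graph complement conjecture* states that $\operatorname{mr}(G)+\operatorname{mr}(G^c)\le n+2$. Its strong form [1] asserts the same for $\operatorname{mr}_\nu$. The *weak* version asks for a bound $bn+2$ with $b<2$, and for the smallest possible $b$.

### Previous results

Write $\Sigma(G)=\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)$.

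* Barioli, Fallat, Gupta and Li [2] proved $\Sigma(G)<(1+1/\sqrt2)\,n+1$ for $n\ge4$.
* They also proved $\Sigma(G)\le\sqrt2\,n+1$, assuming the $\delta$-conjecture $\nu(G)\ge\delta(G)$. Hall [5] proved that conjecture in 2026, so this bound now holds unconditionally. To my knowledge it is the best general bound stated in the literature.

A further improvement follows from known results, although it does not seem to have been recorded. Mitchell [8] proved $\nu(G)\ge n-2l(G^c)-1$ (see also [2, §3.1]). With Hall's theorem this gives $\nu(G)+2\nu(G^c)\ge n-1$. Adding the same inequality for $G^c$ yields
$$\Sigma(G)\le \tfrac43 n+\tfrac23. \tag{1}$$

The two bounds $\nu(G)\ge l(G)$ and $\nu(G)\ge n-2l(G^c)-1$ cannot give a coefficient below $4/3$. To see this, let $G$ have vertices $1,\dots,3k$, with $i\sim j$ when $0<|i-j|\le k$. Then $l(G)=k$. In $G^c$ the middle $k$ vertices have degree $k-1$, and the others induce $K_{k,k}$. So $l(G^c)=k$ too, and the two bounds give no more than $\nu(G),\nu(G^c)\ge n/3$.

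### New results

The main theorem improves the coefficient in all of these bounds, including (1).

**Theorem A.** *Every graph $G$ on $n\ge 1$ vertices satisfies*
$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)<\beta n+1,\qquad \beta=\frac{4+\sqrt6}{5}=1.2898\ldots$$
*The same bound therefore holds for $\operatorname{mr}_+$ and for $\operatorname{mr}$.*

The coefficient $\sqrt2$ in [2] comes from the Lick–White bound [6]: a $k$-degenerate graph on $n\ge k$ vertices has at most $kn-\binom{k+1}2$ edges. We show that, when minors are taken into account, a large value of $\operatorname{mr}_\nu(G^c)$ forces a quadratic loss in this bound.

**Theorem B.** *Let $G$ have $n$ vertices and $m$ edges, and let $k$ be an integer with $\lceil\delta\rceil(G)\le k\le n$. Put $D=\operatorname{mr}_\nu(G^c)-k-2$. If $D\ge0$, then*
$$m\le kn-\binom{k+1}{2}-\binom{D+1}{2}.$$

One may take $k=\nu(G)$. Then $D=\Sigma(G)-(n+2)$ is exactly the amount by which $G$ violates the strong graph complement conjecture.

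That conjecture can also be written as $\operatorname{mr}_\nu(G^c)\le\nu(G)+2$. The theorems of Hall and Mitchell give $\operatorname{mr}_\nu(G^c)\le2\nu(G)+1$. For triangle-free graphs we lower the factor $2$ to $3/2$.

**Theorem C.** *If $G$ is a triangle-free graph on $n\ge1$ vertices, then*
$$\operatorname{mr}_\nu(G^c)\le\tfrac32\bigl(\nu(G)+1\bigr)\qquad\text{and}\qquad \Sigma(G)\le\tfrac76n+\tfrac43 .$$

The graph complement conjecture itself is not settled here.

### Tools and credit

Apart from elementary analysis, the proofs use one external result: **if $H$ is a minor of $G$, then $\nu(H)\le\nu(G)$** (Colin de Verdière [3]). We also need Hall's inequality $\nu\ge\delta$. It follows in a few lines from our lemmas, so we include a proof.

Building orthogonal representations along a vertex ordering goes back to Lovász, Saks and Schrijver [7]. Lemmas 1 and 2 are related in spirit to two ideas of Conca and Welker [4]: one extra dimension improves the variety of orthogonal representations, and edges can be removed in rounds using vertex weights. Contracting edges that lie in few triangles is a classical device in extremal minor theory, going back to Mader.

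## 2. Regular zeros and sweeps

Let $G=(V,E)$ and $d\ge0$. For a matrix $U\in\mathbb R^{V\times d}$ with rows $u_x$, put $f_{xy}(U)=\langle u_x,u_y\rangle$, and define
$$\Phi_G:\mathbb R^{V\times d}\to\mathbb R^{E},\qquad \Phi_G(U)=(f_e(U))_{e\in E}.$$
Call $U$ a *regular zero* of $G$ if $\Phi_G(U)=0$ and the derivative $\Phi_G'(U)$ is surjective. Note that here it is the **adjacent** vertices that receive orthogonal vectors.

Let $X$ be a symmetric matrix supported on the edges of $G$, so in particular with zero diagonal. The gradient of $\sum_{xy\in E}X_{xy}f_{xy}$ at $U$ is $XU$. Therefore
$$\Phi_G'(U)\text{ is surjective}\iff XU\ne0\text{ for every such }X\neq0. \tag{2}$$

Let $\rho(G)$ be the least $d$ for which $G$ has a regular zero in $\mathbb R^{V\times d}$. It is finite, because the identity matrix is a regular zero. Edgeless graphs have $\rho=0$, and isolated vertices do not affect $\rho$.

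A regular zero may have zero rows and unwanted orthogonalities. One extra dimension is enough to remove the unwanted orthogonalities.

**Lemma 1.** $\operatorname{mr}_\nu(G^c)\le\rho(G)+1$.

*Proof.* Let $d=\rho(G)$. Append a zero column to a regular zero in dimension $d$. By (2), the result $U_0\in\mathbb R^{V\times(d+1)}$ is again a regular zero.

Let $T=\ker\Phi_G'(U_0)$. The analytic implicit function theorem gives an open ball $B\subseteq T$ about $0$ and a real-analytic map $\gamma:B\to\mathbb R^{V\times(d+1)}$ such that every $\gamma(W)$ is a regular zero and
$$\gamma(W)=U_0+W+O(\|W\|^2).$$

Let $a,b$ be distinct nonadjacent vertices of $G$. We claim that $f_{ab}\circ\gamma$ is not identically zero. Suppose that it is. Then $f_{ab}(U_0)=0$, and $f_{ab}'(U_0)$ vanishes on $T$. Hence $f_{ab}'(U_0)=\sum_{e\in E}c_ef_e'(U_0)$ for some real numbers $c_e$.

The quadratic form $g=f_{ab}-\sum_e c_ef_e$ satisfies $g(U_0)=0$ and $g'(U_0)=0$. So $g(U_0+Z)=g(Z)$ for all $Z$. For $W\in T$ and small $t$ we obtain
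$$0=g(\gamma(tW))=t^2g(W)+O(t^3),$$
and therefore $g$ vanishes on $T$.

Now let $W$ have entries $1$ in positions $(a,d+1)$ and $(b,d+1)$, and zeros elsewhere. Every row of $W$ is orthogonal to every row of $U_0$, so $W\in T$. But $f_{ab}(W)=1$ and $f_e(W)=0$ for all $e\in E$. Thus $g(W)=1$, a contradiction. This proves the claim.

A finite product of nonzero analytic functions on a ball is nonzero. So there is a regular zero $U$ with $f_{ab}(U)\ne0$ for all distinct nonadjacent $a,b$. The matrix $A=UU^{\mathsf T}$ is positive semidefinite, lies in $\mathcal S(G^c)$, and has rank at most $d+1$.

It remains to check the SAP. Let $X$ be symmetric with $AX=0$, $A\circ X=0$ and $I\circ X=0$. Then $X$ is supported on the edges of $G$. Also $(XU)(XU)^{\mathsf T}=XAX=0$, so $XU=0$. By (2), $X=0$. ∎

We bound $\rho$ using one combinatorial operation. Let $(c_1,\dots,c_s)$ be an ordered independent set of $G$, whose members we call *centres*. To **sweep** $G$ with these centres, take every vertex that is adjacent to a centre, and delete the edge from it to the first centre adjacent to it.

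**Lemma 2.** *If $H$ is obtained from $G$ by a sweep, then $\rho(G)\le\rho(H)+1$.*

*Proof.* Let $Y$ be the set of vertices adjacent to a centre. It contains no centre. For $y\in Y$, let $\pi(y)$ be the least $i$ with $yc_i\in E$. The deleted edges are the edges $yc_{\pi(y)}$, one for each $y\in Y$.

Put $d=\rho(H)$ and $w_i=s+1-i$. For $\varepsilon\ne0$ and $\xi\in\mathbb R^Y$, define a column $z\in\mathbb R^V$ by
$$z_{c_i}=\varepsilon^{-w_i},\qquad z_y=\varepsilon^{w_{\pi(y)}}\xi_y\quad(y\in Y),\qquad z_v=0\ \text{ otherwise}.$$
For $U\in\mathbb R^{V\times d}$ put $\Psi_\varepsilon(U,\xi)=\Phi_G([\,U\mid z\,])$. The coordinate of $\Psi_\varepsilon$ at an edge $xy$ is $\langle u_x,u_y\rangle+z_xz_y$. There are three kinds of edges.

* For a deleted edge $yc_{\pi(y)}$, the product of the two $z$-entries is $\xi_y$.
* An edge of $H$ incident with a centre has the form $yc_j$ with $j>\pi(y)$. The product is $\varepsilon^{j-\pi(y)}\xi_y$.
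* For an edge incident with no centre, the product is zero or contains a positive power of $\varepsilon$.

So $\Psi_\varepsilon(U,\xi)$ is a polynomial in $(U,\xi,\varepsilon)$ and extends to $\varepsilon=0$, where
$$\Psi_0(U,\xi)=\Bigl(\Phi_H(U),\ \bigl(\langle u_y,u_{c_{\pi(y)}}\rangle+\xi_y\bigr)_{y\in Y}\Bigr).$$

Take a regular zero $U$ of $H$ and put $\xi_y=-\langle u_y,u_{c_{\pi(y)}}\rangle$. This is a zero of $\Psi_0$. The derivative there is block triangular with diagonal blocks $\Phi_H'(U)$ and $I$, so it is surjective.

By the implicit function theorem, for small $\varepsilon\ne0$ the map $\Psi_\varepsilon$ also has a zero with surjective derivative. For this fixed $\varepsilon$, the map $\Psi_\varepsilon$ is $\Phi_G$ composed with the affine map $(U,\xi)\mapsto[\,U\mid z\,]$. By the chain rule, $G$ has a regular zero in dimension $d+1$. ∎

A sweep with a single centre isolates that vertex. Hence
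$$\rho(G)\le\rho(G-J)+|J|\qquad\text{for every }J\subseteq V. \tag{3}$$

## 3. Two ways to choose the sweeps

**Lemma 3.** *Let $d\ge0$ be an integer. If every edge of $G$ has an endpoint of degree at most $d$, then $\rho(G)\le d$.*

*Proof.* Use induction on $d$. For $d=0$ there are no edges. For $d\ge1$, the vertices of degree greater than $d$ form an independent set. Extend it to a maximal independent set $I$, and sweep with the centres $I$ in any order.

Each vertex outside $I$ loses an edge, and so now has degree at most $d-1$. Every remaining edge has an endpoint outside $I$. The induction hypothesis and Lemma 2 finish the proof. ∎

**Corollary 4** (Hall [5]). $\nu(G)\ge\lceil\delta\rceil(G)$.

*Proof.* The maximum degree of $G^c$ is $n-1-\delta(G)$. Lemmas 1 and 3 give
$$n-\nu(G)\le\rho(G^c)+1\le n-\delta(G).$$
So $\nu\ge\delta$ for every graph. Apply this to the minors of $G$ and use minor monotonicity. ∎

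Now fix a linear order on $V$. For an edge $xy$ with $x<y$, define its *width* by
$$w_G(xy)=\bigl|\{z<x:\ z\in N_G(x)\cup N_G(y)\}\bigr|.$$
A *greedy sweep* scans the vertices in order, and makes a vertex a centre exactly when it is adjacent to no earlier centre in the current graph. It then sweeps with these centres, in the same order. Each non-centre deletes exactly one edge, and that edge goes to an earlier vertex.

**Lemma 5.** *Let $L$ be obtained from $G$ by $h$ successive greedy sweeps. Let $p(v)$ be the number of deleted edges joining $v$ to earlier vertices. Then every edge $xy$ of $L$ satisfies*
$$p(x)+p(y)\ge h\qquad\text{and}\qquad w_G(xy)\ge h.$$
*In particular, if every edge of $G$ has width less than $h$, then $\rho(G)\le h$.*

*Proof.* Let $x<y$. In each sweep, $x$ and $y$ are adjacent, so at least one of them is not a centre. This proves the first inequality.

Consider any one sweep, with adjacency taken in the graph just before it. If $x$ is not a centre, then it is adjacent to a centre earlier than $x$. If $x$ is a centre, then $y$ is adjacent to a centre earlier than $x$, since otherwise the edge $xy$ would be deleted. So the first centre $z$ adjacent to $x$ or $y$ exists and satisfies $z<x$.

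By the choice of $z$, this sweep deletes every remaining edge between $z$ and $\{x,y\}$. The $h$ sweeps therefore produce $h$ distinct vertices $z$, each counted by $w_G(xy)$. This proves the second inequality.

If all widths are less than $h$, then $L$ is edgeless, and Lemma 2 gives $\rho(G)\le h$. ∎

## 4. Proofs of Theorems A and B

We take $G$ apart by contracting edges at vertices of small degree. If the contractions create few new edges, then most edges of $G$ have small width, and $\rho(G)$ is small. If they create many new edges, then $G$ must have had few edges to begin with.

### Proof of Theorem B

**Step 1: the contraction sequence.** We construct minors $G_n=G,\ G_{n-1},\dots,G_0$, where $G_j$ has $j$ vertices. Given $G_j$ with $j\ge1$, choose a vertex $v_j$ of minimum degree, and let $N_j$ be its neighbourhood in $G_j$. Since $k\ge\lceil\delta\rceil(G)$,
$$|N_j|\le\min(k,j-1).$$

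If $N_j=\varnothing$, put $t_j=0$ and $G_{j-1}=G_j-v_j$. Otherwise put
$$t_j=\max_{q\in N_j}\bigl|N_j\setminus N_{G_j}[q]\bigr|,$$
where $N_{G_j}[q]$ is the closed neighbourhood. Choose $q$ attaining the maximum. Obtain $G_{j-1}$ by contracting the edge $v_jq$, keeping the name $q$ for the contracted vertex.

In both cases, $G_{j-1}$ is $G_j-v_j$ with exactly $t_j$ edges added. So the number of edges drops by $|N_j|-t_j$. Summing over $j$ gives
$$m+\sum_{j=1}^n t_j=\sum_{j=1}^n|N_j|\le\sum_{j=1}^n\min(k,j-1)=kn-\binom{k+1}2. \tag{4}$$
Moreover, an edge is never lost while both its ends remain:
$$G_j[\{v_1,\dots,v_i\}]\subseteq G_i\qquad(i\le j). \tag{5}$$

**Step 2: the widths.** Order the vertices as $v_1<\dots<v_n$. We claim that every edge $v_iv_j$ of $G$ with $i<j$ satisfies
$$w_G(v_iv_j)\le k+t_j. \tag{6}$$

By (5), $v_i\in N_j$. Let $z<v_i$.

* If $z$ is adjacent to $v_i$ in $G$, then $z\in N_i$ by (5).
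* If $z$ is adjacent to $v_j$ in $G$, then $z\in N_j$ by (5). Either $z$ is adjacent to $v_i$ in $G_j$, in which case $z\in N_i$ by (5), or $z\in N_j\setminus N_{G_j}[v_i]$.

So every vertex counted by the width lies in $N_i\cup\bigl(N_j\setminus N_{G_j}[v_i]\bigr)$. This set has at most $k+t_j$ elements, which proves (6).

**Step 3: all thresholds at once.** For an integer $t\ge0$, let $J_t=\{v_j:t_j>t\}$. Deleting vertices does not increase widths. By (6), every edge of $G-J_t$ has width at most $k+t$ in the induced order. Lemma 5 gives $\rho(G-J_t)\le k+t+1$. By (3) and Lemma 1,
$$\operatorname{mr}_\nu(G^c)\le k+t+2+|J_t|.$$
In other words, $|J_t|\ge D-t$ for every $t\ge 0$. Therefore
$$\sum_{j=1}^nt_j=\sum_{t\ge0}|J_t|\ge\sum_{t=0}^{D-1}(D-t)=\binom{D+1}2.$$
Substituting into (4) proves the theorem. ∎

### Proof of Theorem A

Put $a=\nu(G)$, $b=\nu(G^c)$, $s=a+b$ and $D=n-2-s$. Then
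$$\Sigma(G)=2n-s=n+2+D.$$
If $D<0$, then $\Sigma(G)\le n+1<\beta n+1$. So assume $D\ge0$, which implies $n\ge2$.

By Corollary 4, Theorem B applies to $G$ with $k=a$, and to $G^c$ with $k=b$. The number $D$ is the same in both applications. Adding the two edge bounds, and using $a^2+b^2\ge s^2/2$, gives
$$\binom n2+D(D+1)\le sn-\frac{a^2+b^2}{2}-\frac s2\le sn-\frac{s^2}4-\frac s2. \tag{7}$$

Let $x=\Sigma(G)-1=2n-1-s$. Then
$$4sn-s^2-2s=(2n-1)^2-x^2,\qquad 4D(D+1)=(2x-2n-1)^2-1.$$
Multiplying (7) by $4$ and rearranging, we obtain
$$x^2+(2x-2n-1)^2\le2n^2-2n+2. \tag{8}$$

The number $\beta=(4+\sqrt6)/5$ satisfies $\beta^2+4(\beta-1)^2=2$ and $1.25<\beta<1.3$. Suppose that $x\ge\beta n$. Then $2x-2n-1\ge2(\beta-1)n-1>0$, so the left side of (8) is at least
$$\beta^2n^2+\bigl(2(\beta-1)n-1\bigr)^2=2n^2-4(\beta-1)n+1>2n^2-1.2\,n+1.$$
For $n\ge2$ this exceeds $2n^2-2n+2$, contradicting (8). Hence $x<\beta n$, that is, $\Sigma(G)<\beta n+1$. ∎

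## 5. Proof of Theorem C

Let $G$ be triangle-free and put $k=\nu(G)\ge1$. By Corollary 4, every nonempty minor of $G$ has a vertex of degree at most $k$.

Let $P\subseteq V$. Call an edge $xy$ with $x\in P$ and $y\notin P$ *$P$-heavy* if
$$\bigl|(N_G(x)\cup N_G(y))\cap(P\setminus\{x\})\bigr|\ge k+1.$$
For $x\in P$, let $\mu_P(x)$ be the number of $P$-heavy edges at $x$.

**Claim.** *Every nonempty $P\subseteq V$ contains a vertex $x$ with $|N_G(x)\cap P|+\mu_P(x)\le k$.*

*Proof of the claim.* Take a maximal matching of $P$-heavy edges. Contract each of its edges onto its end in $P$, and delete all other vertices outside $P$. The resulting minor has vertex set $P$, and it contains a vertex $x$ of degree at most $k$.

Matched vertices have degree at least $k+1$ in this minor, so $x$ is unmatched. By maximality, for every $P$-heavy edge $xy$ the vertex $y$ is matched to some $q(y)\in P\setminus\{x\}$. The vertices $q(y)$ are distinct, and they are adjacent to $x$ in the minor. None of them is adjacent to $x$ in $G$, since $x,y,q(y)$ would then form a triangle. So the degree of $x$ in the minor is at least $|N_G(x)\cap P|+\mu_P(x)$. This proves the claim.

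Order $V$ from last to first as follows. Start with $P=V$, place a vertex given by the claim last in $P$, remove it from $P$, and repeat. In the resulting order, an edge $xy$ with $x<y$ is $\{v:v\le x\}$-heavy exactly when $w_G(xy)\ge k+1$. So every vertex $x$ satisfies
$$\bigl|\{z<x: zx\in E\}\bigr|+\bigl|\{y>x: xy\in E,\ w_G(xy)\ge k+1\}\bigr|\le k. \tag{9}$$

Perform $k+1$ greedy sweeps, and let $L$ and $p$ be as in Lemma 5. Every edge of $L$ has width at least $k+1$ in $G$. Hence (9) gives
$$\deg_L(x)\le k-p(x)\qquad\text{for every }x.$$
By Lemma 5 again, every edge of $L$ has an endpoint $x$ with $p(x)\ge(k+1)/2$. That endpoint has degree at most $\lfloor(k-1)/2\rfloor$ in $L$. Lemma 3 gives $\rho(L)\le(k-1)/2$, and Lemmas 1 and 2 give
$$\operatorname{mr}_\nu(G^c)\le(k+1)+\frac{k-1}2+1=\frac32(k+1).$$
This is the first assertion. It can be rewritten as
$$3\nu(G)+2\nu(G^c)\ge2n-3. \tag{10}$$

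Let $\Delta$ be the maximum degree of $G$. Neighbourhoods in $G$ are independent sets, so $G^c$ contains a clique on $\Delta$ vertices. Also $\delta(G^c)=n-1-\Delta$. Corollary 4 gives
$$\nu(G^c)\ge\max(\Delta-1,\ n-1-\Delta)\ge\frac n2-1.$$
Adding this to (10) yields $\nu(G)+\nu(G^c)\ge\frac56n-\frac43$. Equivalently, $\Sigma(G)\le\frac76n+\frac43$. ∎
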